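\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,bm,cite}
\newtheorem{theorem}{\underline{Theorem}}
\newtheorem{proposition}{\underline{Proposition}}
\newtheorem{lemma}{\underline{Lemma}}
\newtheorem{corollary}{\underline{Corollary}}
\newtheorem{remark}{\underline{Remark}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bC}{\bm{C}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bw}{\bm{w}}
\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bt}{\bm{t}}
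\newcommand{\bz}{\bm{z}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bPsi}{\bm{\Psi}}
\newcommand{\bXi}{\bm{\Xi}}
\newcommand{\bLam}{\bm{\Lambda}}
\newcommand{\bDel}{\bm{\Delta}}
\begin{document}
\title{Exact Beam Counts for Multi-Target MIMO Integrated Sensing and Communication Exploiting Prior Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a multiple-input multiple-output (MIMO) integrated sensing and communication (ISAC) system in which a base station with uniform linear arrays serves a user over a channel of rank $r$ and estimates the random angles of $M$ targets with a known prior distribution. We determine, for all $M$ and $r$, the \emph{exact} worst-case number of beams needed for the optimal trade-off between the rate and the posterior Cram\'er-Rao bound (PCRB). With independent zero-mean reflection coefficients and $N_t$ transmit antennas, it is $r+1$ if $\min\{M,N_t\}\geq 2r+1$ and $r$ otherwise. With unknown deterministic coefficients, it is $\min\{r+2,\lfloor\sqrt{r^2+3M}\rfloor\}$ when the echoes are resolved and $\lfloor\sqrt{r^2+M(5M+1)/2}\rfloor$ when they overlap. The first two numbers stay bounded as $M$ grows, unlike the known bounds. The third lowers the known growth rate from about $1.871M$ to about $1.581M$. For one target, the rank bound of Xu and Zhang is achievable on every channel with $r\geq2$, but can fail on an open set of channels with $r=1$. We also extend the results to multiple single-antenna users, and prove that the bound of Attiah and Yu for joint angle and coefficient estimation is tight for every number of targets and users.
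\end{abstract}
\begin{IEEEkeywords}
Integrated sensing and communication, posterior Cram\'er-Rao bound, covariance rank, spectral factorization.
\end{IEEEkeywords}

\section{Introduction}
Sixth-generation (6G) base stations (BSs) are expected to locate objects with the same signals that carry data, a function known as integrated sensing and communication (ISAC) \cite{survey}. The target locations are unknown when these signals are designed, but their distribution is often available. The posterior Cram\'er-Rao bound (PCRB) \cite{VanTrees} turns this distribution into a lower bound on the mean-squared error which depends on the signals only through the transmit covariance matrix. The rank of that matrix is the number of beams the BS must generate simultaneously. It is therefore important to know how small the rank can be without loss of performance.

For a \emph{single target}, Xu and Zhang \cite{XZ} minimized the PCRB of a multiple-input multiple-output (MIMO) ISAC system with uniform linear arrays (ULAs) under a rate constraint. They obtained a rank-one solution when the constraint is inactive. When it is active, they bounded the optimal rank by the rank $r$ of the communication channel, using an argument intended for almost every channel \cite[Prop.~3]{XZ}. For a single-antenna user and planar arrays, they later showed that one dedicated sensing beam is enough, and reported numerical gains from using it \cite{XZ2}.

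For \emph{$M$ targets}, the known general bounds grow with $M$. Li \emph{et al.} \cite{Li} obtained $2M$ beams for the classical Cram\'er-Rao bound without communication. For independent zero-mean reflection coefficients, Yao and Zhang \cite{YZ} proved that $\sqrt{M}$ dedicated sensing beams suffice. Attiah and Yu \cite{AY} proved that $\lfloor\sqrt{K^2+d}\rfloor$ beams in total suffice for $K$ single-antenna users and any sensing metric determined by $d$ real quadratic forms. This gives $d=M$ in the setting of \cite{YZ}, and $d=M(7M+1)/2$ for general priors, where they established tightness for $M=1$. The latter value is also the one used in \cite{Zhao} when only the angles are of interest. These results count dimensions or constraints and apply to any array. They leave open how many beams several targets actually require.

In this paper, we settle this question for the system of \cite{XZ} with any number of targets, under three echo models. The contributions are the following.
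\begin{itemize}
\item First, we show that the number of beams \emph{stays bounded as $M$ grows} when the reflection coefficients have zero mean or the echoes are resolved: $r+1$ and $r+2$ beams suffice, respectively. The first bound comes from a single beam that reproduces any given beampattern and carries at least as much angle information in every direction.
\item Next, we construct priors and channels that match our upper bounds for all $M$ and $r$, including the case of overlapping echoes. This yields the exact worst-case counts in Theorem~\ref{thm}, and shows precisely when the bound of \cite{XZ} is valid.
\item Finally, for $K$ single-antenna users and ULAs, we show that $K$ dedicated beams suffice in the setting of \cite{YZ}, whatever $M$ is. We also show that the bound of \cite{AY} is tight for all $M\geq2$ and all $K$ if the reflection coefficients are to be estimated too, and we find the exact smaller count if they are not.
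\end{itemize}

Sections \ref{sec_sys}--\ref{sec_pro} give the model, the PCRB, and the main theorem. Section~\ref{sec_up} derives the upper bounds and Section~\ref{sec_low} shows that they are tight. Section~\ref{sec_mu} treats multiple users, and Section~\ref{sec_con} concludes.

\textit{Notations:} The superscripts $*$, $T$, $H$, and $\dagger$ stand for the entrywise conjugate, transpose, conjugate transpose, and pseudo-inverse. Real and imaginary parts are entrywise, $j=\sqrt{-1}$, $\be_i$ is a coordinate vector, and $\succeq$ is the positive semi-definite order.

\section{System Model}\label{sec_sys}
The BS has a transmit ULA with $N_t=n+1$ antennas at the positions $\nu_i=i-n/2$, $i=0,\dots,n$, and a receive ULA with $N_r$ antennas at the positions $\varrho=-\frac{N_r-1}{2},\dots,\frac{N_r-1}{2}$. As in \cite{XZ}, the steering vectors are
\begin{align}
a_i(\theta)=e^{j\nu_iu},\quad b_\varrho(\theta)=e^{j\varrho u},\quad u=\omega\sin\theta,
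\end{align}
where $\omega>0$ is fixed by the geometry. Half-wavelength spacing at zero elevation gives $\omega=\pi$. We put $\kappa=du/d\theta$, $c=(N_r^2-1)/12$, and $\bG(\theta)=\bm{b}(\theta)\bm{a}^H(\theta)$.

The BS sends a block $\bm{X}$ of $L$ symbols with transmit covariance matrix $\bW\succeq\bm{0}$. The user has an arbitrary channel $\bH\in\mathbb{C}^{N_u\times N_t}$ of rank $r$, normalized to unit noise power, and achieves the rate
\begin{align}
R(\bW)=\log_2\det(\bI+\bH\bW\bH^H).
\end{align}
The case $r=0$ describes a radar without a user.

Target $m\in\{1,\dots,M\}$ has angle $\theta_m$ and reflection coefficient $\alpha_m$. The angles have an arbitrary joint probability density function (PDF) with finite Fisher information matrix (FIM) $\bm{F}_p\succ\bm{0}$. We write $u_m$, $\kappa_m$, $\bG_m$, and $\dot{\bG}_m$ for $u$, $\kappa$, $\bG$, and $d\bG/d\theta$ at $\theta_m$. The echoes are received in white circularly symmetric Gaussian noise of power $\sigma_s^2$, and we rescale the $\alpha_m$ so that $2L/\sigma_s^2=1$. We consider three models.
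\begin{itemize}
\item \textbf{Model I (fluctuating targets).} The BS observes $\sum_m\alpha_m\bG_m\bm{X}$ in noise. As in \cite{YZ}, the $\alpha_m$ have zero mean and are independent of each other and of the angles. Let $\beta_m=\E|\alpha_m|^2>0$.
\item \textbf{Model II (resolved echoes).} The BS observes each $\alpha_m\bG_m\bm{X}$ separately in independent noise, as for targets in distinct range-Doppler cells. The $\alpha_m$ are unknown and deterministic, with $\beta_m=|\alpha_m|^2>0$.
\item \textbf{Model III (overlapping echoes).} The BS observes $\sum_m\alpha_m\bG_m\bm{X}$ in noise, with the $\alpha_m$ as in Model II.
\end{itemize}
For $M=1$, Models II and III are both the system of \cite{XZ}.

\section{Sensing Performance Characterization via PCRB}
Define $\bA_{ml}=\E[\dot{\bG}_m^H\dot{\bG}_l]$, $\bB_{ml}=\E[\dot{\bG}_m^H\bG_l]$, and $\bC_{ml}=\E[\bG_m^H\bG_l]$. Let $\bt\in\mathbb{R}^M$ and $\bz\in\mathbb{C}^M$ be variations of the angles and of the coefficients. In Model III, the observation FIM is the quadratic form
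\begin{align}
\mathcal{I}_{\bW}(\bt,\bz)&=\E\Big\|\sum_m(t_m\alpha_m\dot{\bG}_m+z_m\bG_m)\bW^{\frac12}\Big\|_F^2\nonumber\\
&=\bt^T\bPhi\bt+2\re(\bt^T\bPsi\bz)+\bz^H\bXi\bz,\label{form}
\end{align}
where $\bPhi$, $\bPsi$, and $\bXi$ are the linear functions of $\bW$ given by
\begin{align}
\Phi_{ml}(\bW)&=\re\big(\alpha_m^*\alpha_l\tr(\bA_{ml}\bW)\big),\\
\Psi_{ml}(\bW)&=\alpha_m^*\tr(\bB_{ml}\bW),\\
\Xi_{ml}(\bW)&=\tr(\bC_{ml}\bW).
\end{align}
In Model II, only the diagonal entries of these matrices are kept. In Model I, averaging over the $\alpha_m$ gives $\bPhi(\bW)=\diag\{\beta_m\tr(\bA_{mm}\bW)\}$ and $\bPsi=\bm{0}$, so the coefficients decouple from the angles. In all three models, the PCRB matrix of the angles is the inverse of the Schur complement $\bJ(\bW)$ defined by
\begin{align}\label{J}
\bt^T\bJ(\bW)\bt=\bt^T\bm{F}_p\bt+\min_{\bz}\mathcal{I}_{\bW}(\bt,\bz).
\end{align}
Being an infimum of affine functions, (\ref{J}) is upper semi-continuous in $\bW$. Moreover,
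\begin{align}\label{Jup}
\bJ(\bW)\preceq\bm{F}_p+\bPhi(\bW),
\end{align}
with equality if and only if $\bPsi(\bW)=\bm{0}$.

For a beam $\bw\in\mathbb{C}^{N_t}$, let $f_{\bw}(u)=\bm{a}^H\bw=\sum_iw_ie^{-j\nu_iu}$. Since $\bm{b}^H\dot{\bm{b}}=0$ and $\|\dot{\bm{b}}\|^2=N_rc\kappa^2$, we have
\begin{multline}\label{beam}
\|(t\alpha\dot{\bG}+z\bG)\bw\|^2\\
=N_r\big(c\,|t\alpha\kappa f_{\bw}|^2+|t\alpha\kappa f_{\bw}'+zf_{\bw}|^2\big).
\end{multline}

\section{Problem Formulation}\label{sec_pro}
Given a power budget $P>0$ and a feasible rate target $\bar{R}$, the multi-target form of the problem in \cite{XZ} is
\begin{align}
\mbox{(P1)}\quad\min_{\bW\succeq\bm{0}}\quad&\tr\big(\bJ(\bW)^{-1}\big)\\
\mathrm{s.t.}\quad&R(\bW)\geq\bar{R},\quad\tr(\bW)\leq P.
\end{align}
The objective equals $\sum_m\max_{\bt}(2t_m-\bt^T\bJ(\bW)\bt)$, so it is lower semi-continuous and the minimum is attained. We say that $\bW'\succeq\bm{0}$ \emph{dominates} $\bW$ if
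\begin{gather}
\tr(\bW')\leq\tr(\bW),\quad\bJ(\bW')\succeq\bJ(\bW),\nonumber\\
\bH\bW'\bH^H\succeq\bH\bW\bH^H.
\end{gather}
In that case $\bW'$ is at least as good as $\bW$ in (P1), and also for every other monotone function of the PCRB matrix.

\begin{theorem}\label{thm}
For $M\geq1$ and $r\geq0$, let $N$ denote the following number in Models I, II, and III, respectively:
\begin{align}
N_{\mathrm{I}}&=\begin{cases}r+1,&\min\{M,N_t\}\geq2r+1,\\ r,&\text{otherwise},\end{cases}\\
N_{\mathrm{II}}&=\min\big\{r+2,\ \big\lfloor\sqrt{r^2+3M}\big\rfloor\big\},\\
N_{\mathrm{III}}&=\big\lfloor\sqrt{r^2+M(5M+1)/2}\big\rfloor.
\end{align}
\begin{enumerate}
\item[(a)] For every prior and every channel of rank $r$, each $\bW\succeq\bm{0}$ is dominated by a matrix of rank at most $N$. In particular, (P1) has an optimal solution of rank at most $N$.
\item[(b)] There is an instance with $\omega=\pi$ in which every optimal solution to (P1) has rank at least $N$. Any $N_t\geq\max\{r,1\}$ can be prescribed in Model I, and any $N_t\geq2r+2$ in Model II. In these two models the angles can be taken independent.
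\end{enumerate}
\end{theorem}

For example, with $r=2$ and $M=100$ in Model I, constraint counting allows ten beams, while three suffice. With $r=0$ and $M=10$ in Model III, the bound of \cite{AY} is $18$ and the exact count is $15$.

\section{Low-Rank Optimal Solutions to Problem (P1)}\label{sec_up}
This section proves Theorem~\ref{thm}(a). We begin with a bound that holds for any array, and then use the ULA structure.

\subsection{Rank Reduction with Nuisance Parameters}
The next result uses standard rank reduction \cite{Pataki,HP}, and is a covariance form of the bound of \cite{AY}. The additional observation is that the whole FIM need not be preserved: it is enough to preserve the minimizer and the minimum in (\ref{J}).

\begin{proposition}\label{prop_count}
Let $d=M$, $3M$, and $M(5M+1)/2$ in Models I, II, and III, respectively. Every $\bW$ is dominated by some $\bW'$ with $\bH\bW'\bH^H=\bH\bW\bH^H$ and $\rank(\bW')^2\leq r^2+d$.
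\end{proposition}
\begin{IEEEproof}
The minimum in (\ref{J}) is attained at $\bz=\bm{Z}\bt$, where $\bm{Z}=-\bXi(\bW)^\dagger\bPsi(\bW)^H$. Keep $\bm{Z}$ fixed and require
\begin{align}
\bXi(\bW')\bm{Z}+\bPsi(\bW')^H&=\bm{0},\label{stat}\\
\bPhi(\bW')-\re\big(\bm{Z}^H\bXi(\bW')\bm{Z}\big)&=\bJ(\bW)-\bm{F}_p.\label{val}
\end{align}
For $\bW'\succeq\bm{0}$, (\ref{stat}) says that $\bm{Z}\bt$ is still a minimizer, and (\ref{val}) then gives $\bJ(\bW')=\bJ(\bW)$. These are $2M^2+M(M+1)/2$ real linear equations in Model III. They reduce to $2M+M$ equations in Model II, where the left-hand sides are diagonal, and to $M$ in Model I, where $\bm{Z}=\bm{0}$. The condition $\bH\bW'\bH^H=\bH\bW\bH^H$ adds $r^2$ equations.

The matrix $\bW$ solves all of them. Let $\bW'$ be an extreme point of the compact convex set of positive semi-definite solutions of least trace. If $\rank(\bW')^2>r^2+d$, some nonzero Hermitian $\bDel$ supported on the range of $\bW'$ solves the homogeneous equations. Then $\bW'\pm\epsilon\bDel$ are solutions for small $\epsilon$. Minimality forces $\tr(\bDel)=0$, which contradicts extremality.
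\end{IEEEproof}

\begin{remark}[Arbitrary Joint Priors]\label{rem}
Suppose the angles and coefficients have any joint PDF, as in \cite{AY,Zhao}. The FIM is still a quadratic form in $(\bt,\bz)$ that is affine in $\bW$. Fixing its minimizer in $\bz$ and its minimum again takes $2M^2+M(M+1)/2$ equations. Hence $N_{\mathrm{III}}$ beams suffice for angle estimation in that setting too.
\end{remark}

\subsection{Bounds Independent of the Number of Targets}
Suppose a beam $\bw\neq\bm{0}$ leaves both end antennas unused, i.e., $w_0=w_n=0$. Let $\bw_+$ and $\bw_-$ be its shifts by one antenna in the two directions. Then $f_{\bw_\pm}=e^{\mp ju}f_{\bw}$ and $f'_{\bw_\pm}=e^{\mp ju}(f_{\bw}'\mp jf_{\bw})$. By the parallelogram law, the average of (\ref{beam}) over $\bw_+$ and $\bw_-$ exceeds its value at $\bw$ by
\begin{align}\label{gain}
N_rt^2|\alpha|^2\kappa^2|f_{\bw}|^2.
\end{align}
This gain does not depend on $z$. Also, $\E[\kappa_m^2|f_{\bw}(u_m)|^2]>0$, because $\theta_m$ has a PDF and the integrand has isolated zeros.

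\begin{proposition}\label{prop_shift}
In Models I and II, every $\bW$ is dominated by a matrix of rank at most $r+2$, and \emph{every} optimal solution to (P1) has rank at most $r+2$.
\end{proposition}
\begin{IEEEproof}
If $\rank(\bW)\geq r+3$, the range of $\bW$ contains some $\bw\neq\bm{0}$ with $\bH\bw=\bm{0}$ and $w_0=w_n=0$. Scale it so that $\bw\bw^H\preceq\bW$, and let
\begin{align}
\bW'=\bW-\bw\bw^H+\tfrac12(\bw_+\bw_+^H+\bw_-\bw_-^H).
\end{align}
The trace is unchanged, $\bH\bW'\bH^H\succeq\bH\bW\bH^H$, and (\ref{gain}) gives $\bJ(\bW')\succ\bJ(\bW)$. This proves the second claim. For the first, maximize $\tr\bJ$ over the compact set of matrices dominating $\bW$. A maximizer admits no such improvement.
\end{IEEEproof}

In Model I, one more beam can be saved. It is well known that any ULA beampattern can be produced by a single beam. Hua, Xu, and Han \cite{Hua} used this to remove sensing beams under beampattern criteria with line-of-sight users. However, the PCRB also depends on the term $|f_{\bw}'|^2$ in (\ref{beam}), which the beampattern does not determine. We show that one choice of beam maximizes this term at all angles at once.

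\begin{proposition}\label{prop_factor}
For every $\bW\succeq\bm{0}$, there is a beam $\bw$ with $\|\bw\|^2=\tr(\bW)$ such that, for all $\theta$,
\begin{align}
|\bm{a}^H(\theta)\bw|^2&=\bm{a}^H(\theta)\bW\bm{a}(\theta),\label{fac1}\\
|\dot{\bm{a}}^H(\theta)\bw|^2&\geq\dot{\bm{a}}^H(\theta)\bW\dot{\bm{a}}(\theta).\label{fac2}
\end{align}
Consequently, $\bw^H\bA_{mm}\bw\geq\tr(\bA_{mm}\bW)$ for every prior.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app_factor}.
\end{IEEEproof}

To apply this, let $\bm{\Pi}$ be the orthogonal projector onto the range of $\bW^{\frac12}\bH^H$. Splitting $\bW$ into $\bW^{\frac12}\bm{\Pi}\bW^{\frac12}$ and the remainder gives
\begin{align}\label{split}
\bW=\bV\bV^H+\bW_s,\quad\bW_s\succeq\bm{0},\quad\bH\bW_s=\bm{0},
\end{align}
where $\bV$ has $r$ columns, some of which may be zero.

\begin{proposition}\label{prop_I}
In Model I, every $\bW$ is dominated by a matrix of rank at most $r+1$. If $N_t\leq2r$, it is dominated by a matrix of rank at most $r$.
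\end{proposition}
\begin{IEEEproof}
For the first claim, replace $\bW_s$ in (\ref{split}) by $\bw\bw^H$, where $\bw$ is the beam that Proposition~\ref{prop_factor} assigns to $\bW_s$. The second claim is proved in Appendix~\ref{app_half}.
\end{IEEEproof}

Propositions \ref{prop_count}, \ref{prop_shift}, and \ref{prop_I} together give Theorem~\ref{thm}(a). In particular, a radar needs only \emph{one} beam for any number of fluctuating targets. The reduction to $r+1$ beams takes one spectral factorization and does not use the prior.

\section{Tightness of the Rank Bounds}\label{sec_low}
To prove Theorem~\ref{thm}(b), we first give conditions under which a prescribed matrix is the only optimal solution, and then build priors that meet them.

\subsection{A Certificate of Unique Optimality}
Given a real $M\times M$ matrix $\bLam\succ\bm{0}$, define the Hermitian matrix $\bD$ by $\tr(\bD\bW)=\tr(\bLam\bPhi(\bW))$ for all $\bW$. We call $(\bW_0,\bLam)$, with $\bW_0\succeq\bm{0}$, an \emph{$(r,s)$-certificate} if the following conditions hold.
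\begin{enumerate}
\item[C1)] $\bPsi(\bW_0)=\bm{0}$.
\item[C2)] The largest eigenvalue $\lambda_1$ of $\bD$ is positive, and its eigenspace $\mathcal{E}$ has dimension $s$. The range $\mathcal{U}$ of $\bW_0$ contains $\mathcal{E}$ and has dimension $r+s$.
\item[C3)] The map $(\bPhi,\bPsi)$ is injective on the space $\mathcal{D}$ of traceless matrices in the real span of $\{\bm{x}\be^H+\be\bm{x}^H:\bm{x}\in\mathcal{U},\ \be\in\mathcal{E}\}$.
\item[C4)] $\bJ(\bW_0)$ is a positive multiple of $\bLam^{-\frac12}$.
\end{enumerate}

\begin{lemma}\label{lem_cert}
Given an $(r,s)$-certificate, let $P=\tr(\bW_0)$. There is a channel of rank $r$, with $N_u=r$ if $r\geq1$, for which $\bW_0$ is the unique optimal solution to (P1) with $\bar{R}=R(\bW_0)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_cert}.
\end{IEEEproof}

\subsection{Construction of Worst-Case Priors}
Conditions C1--C3 involve finitely many moments of the prior, whereas C4 involves its FIM. The next lemma, which builds on the classical description of moment cones \cite{KS}, lets us choose the two separately.

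\begin{lemma}\label{lem_prior}
Let $\mathcal{X}$ be a closed cube, and let $\bm{g}:\mathcal{X}\to\mathbb{R}^k$ be continuous, with linearly independent components and $g_1=1$. Let $\mu$ be a probability measure on $\mathcal{X}$ that is at least a positive multiple of Lebesgue measure. For each $\bm{y}$ near $\int\bm{g}\,d\mu$ with $y_1=1$, there is $a>0$ such that every $\bm{F}\succeq a\bI$ is the FIM of a smooth PDF $p$, supported in the interior of $\mathcal{X}$, with $\int\bm{g}p=\bm{y}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_prior}.
\end{IEEEproof}

\begin{proposition}\label{prop_exist}
Let $\omega=\pi$. For suitable $N_r$, reflection coefficients, and prior, an $(r,s)$-certificate exists in each of these cases:
\begin{enumerate}
\item Model I, $s=1$, $r\geq1$, and $\min\{M,N_t\}\geq2r+1$;
\item Model II, $s=1$, $r\geq1$, $3M\geq2r+1$, and $N_t\geq2r+2$;
\item Model II, $s=2$, $3M\geq4r+4$, and $N_t\geq2r+2$;
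\item Model III, $M\geq2$, $s=N_{\mathrm{III}}-r\geq1$, and a suitable $N_t$.
\end{enumerate}
In the first three cases the angles are independent.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app_exist}.
\end{IEEEproof}

Lemma~\ref{lem_cert} and Proposition~\ref{prop_exist} prove Theorem~\ref{thm}(b) except in two simple cases. If $N=r$, take a channel with $r$ equal nonzero singular values and let $\bar{R}$ be its capacity, which forces rank at least $r$. If $r=0$ and $N=1$, take $N_r\geq2$, so that $\bW=\bm{0}$ is not optimal by (\ref{beam}). Theorem~\ref{thm} is thus proved.

\subsection{Special Case with a Single Target}
\begin{corollary}\label{cor}
Consider the system of \cite{XZ}. If $r\geq2$, (P1) has an optimal solution of rank at most $r$ for every channel and every prior. If $N_u=1$ and $N_t\geq4$, there are system parameters, a Gaussian mixture prior, and a nonempty open set of channels for which the rate constraint strictly increases the optimal PCRB and no optimal solution has rank one.
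\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app_cor}.
\end{IEEEproof}

Hence, for $N_u=1$, the conclusion of \cite[Prop.~3]{XZ} can fail with positive probability under Rician fading. Its proof takes $\bH\bm{q}_1\neq\bm{0}$ to hold almost surely, where $\bm{q}_1$ is a leading eigenvector of a dual matrix. That matrix, however, depends on $\bH$ through the optimal multipliers.

\section{Extension to Multiple Users}\label{sec_mu}
Now consider $K$ single-antenna users with channels $\bh_k^H$ and beams $\bw_k$, as in \cite{YZ,AY}. Here $\bW=\sum_k\bw_k\bw_k^H+\bR_s$, and the rank of $\bR_s\succeq\bm{0}$ is the number of dedicated sensing beams. Let (P2) be (P1) with the rate constraint replaced by the signal-to-interference-plus-noise ratio (SINR) constraints
\begin{align}
\frac{|\bh_k^H\bw_k|^2}{\bh_k^H\bW\bh_k-|\bh_k^H\bw_k|^2+1}\geq\gamma_k>0,\quad k=1,\dots,K.
\end{align}

\begin{proposition}\label{prop_mu}
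The following statements hold for (P2).
\begin{enumerate}
\item In Model I with $K\geq1$, at most $K$ dedicated beams are needed, for any $M$. None is needed if every $\bh_k$ is a multiple of a steering vector. At most one is needed if the users instead cancel the sensing signal.
\item In Model III, the worst-case total number of beams needed is exactly $\lfloor\sqrt{K^2+M(5M+1)/2}\rfloor$.
\item Let the coefficients in Model III be random, and let the objective be the sum PCRB of all $3M$ real parameters. For all $M\geq2$ and $K\geq0$, some instance needs $\lfloor\sqrt{K^2+M(7M+1)/2}\rfloor$ beams, which is the upper bound of \cite{AY}.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app_mu}.
\end{IEEEproof}

\section{Conclusions}\label{sec_con}
We determined the exact worst-case number of beams for PCRB-optimal MIMO ISAC with ULAs, for every number of targets and every channel rank. At most one beam beyond the channel rank is needed for fluctuating targets, and at most two for resolved echoes. For overlapping echoes with deterministic coefficients, the count grows as $\sqrt{5/2}\,M$. The lower bounds use specially constructed priors, and in Model III also dependent angles and large arrays, so typical instances may need fewer beams. We have not determined the exact counts for planar arrays, for Model III restricted to independent angles, or for $K\geq2$ interfering users in Models I and II.

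\appendices
\section{Proof of Proposition \ref{prop_factor}}\label{app_factor}
We may assume $n\geq1$ and $\bW\neq\bm{0}$. Let $Q_{\bw}(\xi)=\sum_iw_i\xi^i$ and $\mathcal{T}Q=\xi Q'-\frac n2Q$. At $\xi=e^{-ju}$ we have $|f_{\bw}|=|Q_{\bw}|$ and $|f_{\bw}'|=|\mathcal{T}Q_{\bw}|$.

The Fej\'er--Riesz theorem \cite{Riesz} states that a nonzero nonnegative trigonometric polynomial of degree at most $n$ is the squared modulus, on the unit circle, of a polynomial of degree at most $n$ with all its zeros in $|\xi|\leq1$. Apply it to $\bm{a}^H\bW\bm{a}$, and multiply by a power of $\xi$ to make the degree exactly $n$. Call the result $Q_{\bw}$. Then (\ref{fac1}) holds for every real $u$, and averaging over a period gives $\|\bw\|^2=\tr(\bW)$.

We claim that if $\deg Q\leq n$ and $|Q|\leq|Q_{\bw}|$ on the unit circle, then $|\mathcal{T}Q|\leq|\mathcal{T}Q_{\bw}|$ there. This is a case of Smirnov's extension of Bernstein's inequality \cite{Smirnov}, and we include the classical argument. The rational function $Q/Q_{\bw}$ has no pole in $|\xi|\geq1$ or at infinity, so its modulus is at most one there. Hence, for $|\lambda|<1$, the polynomial $S=Q_{\bw}-\lambda Q$ has degree $n$, and its zeros $\xi_1,\dots,\xi_n$ lie in $|\xi|\leq1$. For $|\xi|>1$,
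\begin{align}
\re\frac{\xi S'(\xi)}{S(\xi)}=\sum_{i=1}^n\re\frac{1}{1-\xi_i/\xi}>\frac n2.
\end{align}
Thus $\mathcal{T}Q_{\bw}(\xi)\neq\lambda\mathcal{T}Q(\xi)$ whenever $|\lambda|<1$. This gives $|\mathcal{T}Q|\leq|\mathcal{T}Q_{\bw}|$ for $|\xi|>1$, and the claim follows by continuity.

Write $\bW=\sum_k\bm{v}_k\bm{v}_k^H$. For any unit vector $\bm{y}$, the Cauchy--Schwarz inequality shows that $Q=\sum_ky_kQ_{\bm{v}_k}$ satisfies the hypothesis of the claim. At each point of the circle, maximizing the conclusion over $\bm{y}$ gives $\sum_k|f_{\bm{v}_k}'|^2\leq|f_{\bw}'|^2$, which implies (\ref{fac2}). The last statement follows from (\ref{beam}) with $z=0$.

\section{Proof of Proposition \ref{prop_I} for $N_t\leq2r$}\label{app_half}
Choose an orthonormal basis of $\mathbb{C}^{N_t}$ whose vectors satisfy $w_{n-i}=w_i^*$, and call it the \emph{real basis}. A matrix $\bY$ is real in this basis if and only if it is \emph{centro-Hermitian}, i.e., $Y_{n-i,n-i'}=Y_{ii'}^*$ \cite{Lee}. The matrices $\bA_{ml}$, $\bB_{ml}$, and $\bC_{ml}$ are centro-Hermitian because both arrays are symmetric. In this appendix we work in the real basis. Then $\tr(\bW)$ and, in Model I, $\bJ(\bW)$ depend only on $\re\bW$.

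Among all $\bW'\succeq\bm{0}$ with $\re\bW'=\re\bW$ and $\bH\bW'\bH^H\succeq\bH\bW\bH^H$, take one that maximizes $\tr(\bH\bW'\bH^H)$. Write it as $\bV\bV^H+\bW_s$ according to (\ref{split}). The matrix $\bV\bV^H+\bW_s^*$ is also a candidate, so maximality gives $\bH\bW_s^*=\bm{0}$. Hence $\re\bW_s=\bm{E}\bm{E}^T$ for a real matrix $\bm{E}$ with $s$ independent columns and $\bH\bm{E}=\bm{0}$. If $s=0$, we are done.

Otherwise, requiring $\re(\bV\bm{y})$ to lie in the range of $\bm{E}$ imposes $N_t-s$ real conditions on $\bm{y}\in\mathbb{C}^r$. The solution space has real dimension at least $2r-N_t+s\geq s$. So there are $\bY\in\mathbb{C}^{r\times s}$ and $\bm{L}\in\mathbb{R}^{s\times s}$ with $\re(\bY^H\bY)=\bI$ and $\re(\bV\bY)=\bm{E}\bm{L}$. Set
\begin{align}
\bm{K}=(\bI+\bm{L}\bm{L}^T)^{\frac12}-\bm{L}^T,\quad\hat{\bV}=\bV+\bm{E}\bm{K}^T\bY^H.
\end{align}
Then $\bH\hat{\bV}=\bH\bV$ and
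\begin{multline}
\re(\hat{\bV}\hat{\bV}^H-\bV\bV^H)\\
=\bm{E}(\bm{L}\bm{K}+\bm{K}^T\bm{L}^T+\bm{K}^T\bm{K})\bm{E}^T=\bm{E}\bm{E}^T.
\end{multline}
Therefore $\hat{\bV}\hat{\bV}^H$ dominates $\bW$ and has rank at most $r$.

\section{Proof of Lemma \ref{lem_cert}}\label{app_cert}
By C4, we may rescale $\bLam$ so that $\bLam=\bJ(\bW_0)^{-2}$. Let $\bQ=\lambda_1\bI-\bD\succeq\bm{0}$, whose kernel is $\mathcal{E}$, and write $\tilde{\bW}=\bQ^{\frac12}\bW\bQ^{\frac12}$. By C2, $\tilde{\bW}_0=\sum_{k=1}^r\gamma_k\bm{y}_k\bm{y}_k^H$ with orthonormal $\bm{y}_k$ and $\gamma_k>0$. Put $\bh_k=\bQ^{\frac12}\bm{y}_k$, choose $\eta$ larger than all the $\gamma_k$, and let $\bH$ have the $r$ independent rows $(\eta-\gamma_k)^{-\frac12}\bh_k^H$. If $r=0$, let $\bH=\bm{0}$.

Now $R(\bW)$ is the rate of the covariance $\tilde{\bW}$ over the channel with rows $(\eta-\gamma_k)^{-\frac12}\bm{y}_k^H$. For that channel, $\tilde{\bW}_0$ is the water-filling solution with water level $\eta$. It is thus the unique rate maximizer among matrices of trace at most $\tr(\tilde{\bW}_0)$.

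Let $\bW$ be feasible with objective value at most that of $\bW_0$. Using (\ref{Jup}), C1, and the convexity of the trace of the inverse, we obtain
\begin{align}
0&\geq\tr\big(\bJ(\bW)^{-1}\big)-\tr\big(\bJ(\bW_0)^{-1}\big)\nonumber\\
&\geq\tr\big((\bm{F}_p+\bPhi(\bW))^{-1}\big)-\tr\big(\bJ(\bW_0)^{-1}\big)\nonumber\\
&\geq-\tr\big(\bLam\bPhi(\bW-\bW_0)\big)\nonumber\\
&=\tr(\tilde{\bW}-\tilde{\bW}_0)+\lambda_1\big(P-\tr(\bW)\big).\label{chain}
\end{align}
Hence $\tr(\tilde{\bW})\leq\tr(\tilde{\bW}_0)$, and the rate constraint forces $\tilde{\bW}=\tilde{\bW}_0$. It follows that $\tr(\bW)=P$ and that equality holds throughout (\ref{chain}). Equality in the second line gives $\bPsi(\bW)=\bm{0}$. Equality in the third gives $\bPhi(\bW)=\bPhi(\bW_0)$, by strict convexity.

Finally, $\tilde{\bW}=\tilde{\bW}_0$ implies that the range of $\bW$ lies in $\mathcal{U}+\mathcal{E}=\mathcal{U}$, and that $\bW-\bW_0$ has a zero block on $\mathcal{U}\cap\mathcal{E}^\perp$. So $\bW-\bW_0\in\mathcal{D}$, and C3 gives $\bW=\bW_0$.

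\section{Proof of Lemma \ref{lem_prior}}\label{app_prior}
Let $\mathcal{K}$ be the convex cone generated by the values of $\bm{g}$ in the interior of $\mathcal{X}$. If $\int\bm{g}\,d\mu$ were not interior to $\mathcal{K}$, some $\bm{v}\neq\bm{0}$ would satisfy $\bm{v}^T\bm{g}\geq0$ on $\mathcal{X}$ and $\int\bm{v}^T\bm{g}\,d\mu\leq0$. Then $\bm{v}^T\bm{g}$ would vanish identically, contrary to independence. So we may assume that $\bm{y}$ is interior to $\mathcal{K}$.

Choose distinct interior points $\bm{x}_0,\dots,\bm{x}_k$ such that $\bm{g}(\bm{x}_1),\dots,\bm{g}(\bm{x}_k)$ is a basis. Subtracting a small multiple of $\sum_{i=0}^k\bm{g}(\bm{x}_i)$ from $\bm{y}$ leaves a point of $\mathcal{K}$. Hence $\bm{y}=\sum_{i=0}^{k'}c_i\bm{g}(\bm{x}_i)$ with $k'\geq k$, distinct interior points, and all $c_i>0$.

Let $\varphi$ be a smooth compactly supported PDF with FIM $\bI$, such as the rescaled square of a radial bump. The PDF $\varphi_{\bA,i}(\bm{x})=\det(\bA)^{\frac12}\varphi(\bA^{\frac12}(\bm{x}-\bm{x}_i))$ has FIM $\bA$. For large $a$ and all $\bA\succeq a\bI$, the PDFs $\varphi_{\bA,0}$ and $\varphi_{a\bI,i}$, $i\geq1$, have disjoint supports in the interior of $\mathcal{X}$. Their $\bm{g}$-moments tend to $\bm{g}(\bm{x}_i)$ as $a\to\infty$, uniformly in $\bA$. After a small change of $c_1,\dots,c_k$, which keeps them positive, the mixture
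\begin{align}
p=c_0\varphi_{\bA,0}+\sum_{i\geq1}c_i\varphi_{a\bI,i}
\end{align}
therefore satisfies $\int\bm{g}p=\bm{y}$. Its weights sum to $y_1=1$, so its FIM is $c_0\bA+(1-c_0)a\bI$. As $\bA\succeq a\bI$ varies, this takes every value $\bm{F}\succeq a\bI$.

\section{Proof of Proposition \ref{prop_exist}}\label{app_exist}
\subsection{Preparations}
The angles range over $[-\frac\pi2,\frac\pi2]$, so $u\in[-\pi,\pi]$ and $\kappa=\sqrt{\pi^2-u^2}$. We take all $\beta_m=1$, and $N_r$ large enough that $c>n^2/4$. With $\tau_m(k)=\E[\kappa_m^2e^{jku_m}]$ and $\sigma_m(k)=\E[\kappa_me^{jku_m}]$, we have
\begin{align}
[\bA_{mm}]_{ii'}&=N_r(c+\nu_i\nu_{i'})\tau_m(i-i'),\label{Amm}\\
[\bB_{mm}]_{ii'}&=jN_r\nu_i\sigma_m(i-i').\label{Bmm}
\end{align}

\subsubsection{Perturbing the moments}
The functions $\kappa^ie^{jku}$, with $i\in\{0,1,2\}$ and $k\in\mathbb{Z}$, are linearly independent. Indeed, suppose $T_0+\kappa T_1+\kappa^2T_2=0$ for trigonometric polynomials $T_i$. Then $T_1=0$, since $\pi^2-u^2$ is not the square of a meromorphic function. The identity $T_0+(\pi^2-u^2)T_2=0$ extends to all real $u$, and periodicity gives $T_2=T_0=0$. It follows that distinct products of such functions of $u_1,\dots,u_M$ are independent too.

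Lemma~\ref{lem_prior} thus applies to any finite set of these products that contains $1$ and is closed under conjugation. In each case below, we specify a \emph{base measure} which is at least Lebesgue measure. We do not normalize it, since C1--C3 are invariant under scaling. We then add $\epsilon$ times a conjugate-symmetric perturbation to its nonconstant moments, with $\epsilon>0$ small. The prefix $\delta$ denotes the coefficient of $\epsilon$ in any quantity that is linear in the moments.

If $(\delta\bPhi,\delta\bPsi)$ is injective on $\mathcal{D}$, then C3 holds for all but finitely many $\epsilon$, because some maximal minor is a polynomial in $\epsilon$ with nonzero leading coefficient. Once C1 holds, Lemma~\ref{lem_prior} supplies C4 through $\bm{F}_p=\zeta\bLam^{-\frac12}-\bPhi(\bW_0)$ with $\zeta$ large. In Models I and II this matrix will be diagonal, and we apply the lemma to each angle separately. It remains to arrange C1, C2, and the injectivity of $(\delta\bPhi,\delta\bPsi)$.

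\subsubsection{Completing a measure}
Let $\rho(-k)=\rho(k)^*$ and $|\rho(k)|\leq C$ for $|k|\leq n$, and put $\bar\tau=(2n+1)C$. At each point $u=2\pi i/(2n+1)$, $|i|\leq n$, place the nonnegative mass
\begin{align}\label{compl}
\frac{\bar\tau-\sum_{|k|\leq n}\rho(k)e^{-jku}}{(2n+1)(\pi^2-u^2)}.
\end{align}
By discrete orthogonality, the integral of $\kappa^2e^{jku}$ against this measure is $\bar\tau-\rho(0)$ for $k=0$ and $-\rho(k)$ for $0<|k|\leq n$. The measure is even if $\rho$ is real.

\subsubsection{Detecting entries}
Call an entry $\Delta_{ii'}$, $i>i'$, \emph{isolated} if all other entries with the same lag $k=i-i'$ vanish on $\mathcal{D}$. For such an entry, if $\delta\tau_m$ is supported on $\pm k$, then
\begin{align}
\delta\Phi_{mm}(\bDel)=2N_r(c+\nu_i\nu_{i'})\re\big(\delta\tau_m(k)\Delta_{ii'}^*\big).
\end{align}
If $\delta\sigma_m$ is the indicator of $\pm k$, then
\begin{align}
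\delta\Psi_{mm}(\bDel)=j\alpha_m^*N_r(\nu_i\Delta_{ii'}^*+\nu_{i'}\Delta_{ii'}).
\end{align}
We say that a functional \emph{detects} a coordinate if the coordinate is zero whenever the functional is. Thus one $\delta\tau_m$ can detect the real part or the imaginary part of an isolated entry. One $\delta\sigma_m$ can detect both, provided that $|\nu_i|\neq|\nu_{i'}|$.

\subsection{Cases 1) and 2)}
Let $\bLam=\bI$, and let $\alpha_m=1$ in Model II. Give every angle the same base measure: Lebesgue measure plus the completion (\ref{compl}) of $\rho(k)=\int\kappa^2e^{jku}d\theta$. This measure is even, so its moments $\sigma(k)$ are real, and $\sigma(0)>0$. By (\ref{Amm}), the base value of $\bD$ is
\begin{align}\label{D0}
\bD_0=MN_r\bar\tau\diag\{c+\nu_i^2\}.
\end{align}
We choose $\delta\tau_M$ last, so that $\sum_m\delta\tau_m$ is the indicator of $\pm n$. Then $\delta\bD=N_r(c-\frac{n^2}4)(\be_0\be_n^H+\be_n\be_0^H)$, and $\mathcal{E}$ is spanned by $\bm{f}=\be_0+\be_n$. With $\bm{v}=\be_r+\eta\be_n$, let
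\begin{align}
\bW_0=\bm{f}\bm{f}^H+\sum_{k=1}^{r-1}\be_k\be_k^H+\bm{v}\bm{v}^H,
\end{align}
which satisfies C2. In Case 1), take $\eta=1$; C1 is automatic. In Case 2), the base value of $\Psi_{mm}(\bW_0)/(jN_r)$ is
\begin{align}
\sigma(0)\Big(\sum_{k=1}^r\nu_k+\eta^2\nu_n\Big)+\eta\,\sigma(n-r)(\nu_r+\nu_n).
\end{align}
This is negative at $\eta=0$ and tends to $+\infty$, so we take $\eta$ to be a root. The $\delta\sigma_m$ will be supported on the lags $\pm1,\dots,\pm r$, where $\bW_0$ vanishes because $n-r>r$. Hence C1 holds.

Every $\bDel\in\mathcal{D}$ has the form $\bm{x}\bm{f}^H+\bm{f}\bm{x}^H$ with $\bm{x}=x_0\bm{f}+\sum_{k=1}^{r-1}x_k\be_k+x_r\bm{v}$. It is enough to detect $x_1,\dots,x_r$, since a traceless multiple of $\bm{f}\bm{f}^H$ is zero. The entries of $\bDel$ below the diagonal that can be nonzero are
\begin{gather}
\Delta_{k0}=x_k,\quad\Delta_{nk}=x_k^*\quad(1\leq k\leq r),\nonumber\\
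\Delta_{n0}=2\re x_0+\eta x_r.
\end{gather}
If $n\geq2r+1$, they are all isolated. In Case 1), we then detect $x_1,\dots,x_r$ with $\delta\tau_1,\dots,\delta\tau_{2r}$, which is possible since $2r\leq M-1$. In Case 2), the $\delta\sigma_m$ detect $\min\{M,r\}$ of the entries $\Delta_{k0}$. The remaining $2\max\{r-M,0\}\leq M-1$ real coordinates are detected by $\delta\tau_1,\dots,\delta\tau_{M-1}$. Unused perturbations are set to zero.

If $n=2r$ in Case 1), only the treatment of $x_r$ changes. Since $\nu_r=0$, taking $\delta\tau_m(\pm r)=1$ gives the functional $4N_rc\re x_r$. Also, $\im x_r$ is the imaginary part of the isolated entry $\Delta_{n0}$. So two perturbations still detect $x_r$.

\subsection{Case 3)}
Use the same base measure, $\bLam$, and $\alpha_m$, but choose $\delta\tau_M$ so that $\sum_m\delta\tau_m=0$. Then $\bD=\bD_0$ and $\mathcal{E}=\mathrm{span}\{\be_0,\be_n\}$. Let $\bW_0$ be diagonal, with positive entries exactly at $0,1,\dots,r,n$, and with $\sum_i\nu_i[\bW_0]_{ii}=0$. Then C2 holds, and (\ref{Bmm}) gives C1.

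The space $\mathcal{D}$ is described by $\Delta_{00}=-\Delta_{nn}$ and the isolated entries $\Delta_{n0}$, $\Delta_{k0}$, and $\Delta_{nk}$, $1\leq k\leq r$. Let $\delta\sigma_1$ be the indicator of $\{0,\pm n\}$. Then
\begin{align}
\delta\Psi_{11}(\bDel)=jN_rn\,(\Delta_{nn}-j\im\Delta_{n0}),
\end{align}
which detects $\Delta_{nn}$ and $\im\Delta_{n0}$. Next, $\delta\sigma_2,\dots,\delta\sigma_M$ detect $\min\{M-1,2r\}$ of the entries $\Delta_{k0}$ and $\Delta_{nk}$. This leaves $4r+1-2\min\{M-1,2r\}$ real coordinates. Since $3M\geq4r+4$, their number is at most $M-1$, and $\delta\tau_1,\dots,\delta\tau_{M-1}$ detect them.

\subsection{Case 4)}
Let $d=M(5M+1)/2$ and $N=r+s$, so that $N\geq3$ and $N^2-r^2\leq d$. Take $N_t=2\ell+1$ with $\ell=2^{N-1}$, and $N_r=2q+1$ with $q>\ell$ large. We now label the transmit antennas by their positions $\nu=-\ell,\dots,\ell$. The set
\begin{align}
\mathcal{S}=\{-1,2,4,\dots,2^{N-1}\}
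\end{align}
has $N$ elements, has distinct positive differences, and is disjoint from $-\mathcal{S}$. Let $\bW_0$ be diagonal, positive exactly on $\mathcal{S}$, with $\sum_\nu\nu[\bW_0]_{\nu\nu}=0$. Let $\mathcal{E}$ be spanned by $s$ of the vectors $\be_\nu$, $\nu\in\mathcal{S}$.

Take $\alpha_2=e^{j\pi/4}$ and $\alpha_m=1$ otherwise. Let $\bLam$ equal $\bI$ except that $\Lambda_{12}=\Lambda_{21}=1/\sqrt2$. Then
\begin{align}\label{D3}
\bD=\sum_m\bA_{mm}+\tfrac{1+j}2\bA_{12}+\tfrac{1-j}2\bA_{12}^H.
\end{align}
Writing $x=\varrho-\nu$ and $y=\varrho-\nu'$, we have
\begin{align}
[\bA_{ml}]_{\nu\nu'}&=\sum_{|\varrho|\leq q}xy\,\E\big[\kappa_m\kappa_le^{j(yu_l-xu_m)}\big],\label{Aml}\\
[\bB_{ml}]_{\nu\nu'}&=-j\sum_{|\varrho|\leq q}x\,\E\big[\kappa_me^{j(yu_l-xu_m)}\big].\label{Bml}
\end{align}

\subsubsection{Base measure}
We construct a measure for which C1 holds and $\bD$ is a multiple of $\bI$. Put $C=M\pi^2(\pi^M+2\pi^2)$, $\bar\tau=(2n+1)C$, and $\eta=\bar\tau/(4\pi^2)$, none of which depends on $q$. Let $\chi(u)=\sum_x\chi_xe^{jxu}$, where
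\begin{align}
\chi_x=\eta\,\frac{N_r-2|x|}{|x|}\quad\text{for }q-\ell<|x|\leq q+\ell,
\end{align}
and $\chi_x=0$ otherwise. Then $\chi$ is real and even, and $|\chi|\leq8\ell^2\eta/(q-\ell)\leq1$ for large $q$.

For $1\leq i\leq\ell$, changing $\nu$ from $1-i$ to $-i$ adds the term $x=q+i$ to a sum over $\varrho$ and removes the term $x=-(q-i+1)$. At both points, $x\chi_x=\eta(1-2i)$, and the two points differ by $N_r$. Since $\chi_x$ is even in $x$, it follows that for all $|\nu|\leq\ell$,
\begin{align}\label{window}
\sum_{|\varrho|\leq q}x\chi_x=0,\qquad\sum_{|\varrho|\leq q}x^2\chi_x=C'-\eta N_r\nu^2,
\end{align}
where $C'$ does not depend on $\nu$.

The base measure is $\mu_0+\mu_1+\mu_2$, with the following parts.
\begin{itemize}
\item $\mu_0$ is Lebesgue measure on the cube. It contributes nothing to $\bA_{ml}$ or $\bB_{ml}$ for $m\neq l$, because $\int\dot{\bG}\,d\theta=\bG(\frac\pi2)-\bG(-\frac\pi2)=\bm{0}$.
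\item $\mu_1$ is the measure $(1+\chi(u_1-u_2))\,d\theta_1d\theta_2$ on the set $\theta_2=\dots=\theta_M$. Substituting $du=\kappa\,d\theta$ in (\ref{Aml}) shows that it contributes $4\pi^2\diag\{\sum_\varrho x^2\chi_x\}$ to $\bA_{12}$. Likewise, for $l\geq2$, it contributes $-2\pi^2j\sum_\varrho x\chi_x=0$ to each diagonal entry of $\bB_{1l}$ and $\bB_{l1}$.
\item $\mu_2$ lives on the set $\theta_1=\dots=\theta_M$. It is $1/(M+1)$ times the completion (\ref{compl}) of $\rho(k)=\sum_m\int\kappa_m^2e^{jku_m}d(\mu_0+\mu_1)$, which satisfies $|\rho(k)|\leq C$.
\end{itemize}
Wherever $\theta_m=\theta_l$, we have $\tr(\dot{\bG}_m^H\bG_l\bW_0)=jN_r\kappa_m\sum_\nu\nu[\bW_0]_{\nu\nu}=0$. With the first two items, this proves C1 for the base measure. Under $\mu_2$ all the $\bA_{ml}$ coincide, so (\ref{D3}) counts their common value $M+1$ times. By (\ref{Amm}) and (\ref{window}), the base value of $\bD$ is
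\begin{align}
\diag\big\{N_r\bar\tau(c+\nu^2)+4\pi^2(C'-\eta N_r\nu^2)\big\}.
\end{align}
This is a multiple of $\bI$ by the choice of $\eta$. The multiple is positive, because $\bLam\succeq(1-1/\sqrt2)\bI$ implies $\bD\succeq(1-1/\sqrt2)\sum_m\bA_{mm}$.

\subsubsection{Available perturbations}
We use the moments of $\kappa_m^2e^{jxu_m}$ and $\kappa_me^{jxu_m}$, of $\kappa_m\kappa_le^{j(yu_l-xu_m)}$ for $m<l$, and of $\kappa_me^{j(yu_l-xu_m)}$ for $m\neq l$ and $y\neq0$, where $|x|,|y|\leq q+\ell$. We claim that, whatever the $\delta\tau_m$ and $\delta\sigma_m$ are, the matrices $\delta\bA_{ml}$ ($m<l$) and $\delta\bB_{ml}$ ($m\neq l$) can be independently prescribed centro-Hermitian matrices.

To see this, let $\psi(x,y)$ be an array supported on $[q-\ell,q+\ell]^2$. Then
\begin{align}
\sum_{|\varrho|\leq q}\psi(\varrho-\nu,\varrho-\nu')=\sum_{i\geq0}\psi(q-\nu-i,q-\nu'-i).
\end{align}
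This system is triangular with unit diagonal in the unknowns $\psi(q-\nu,q-\nu')$, so it produces any matrix. Given a centro-Hermitian $\bY$, choose $\psi$ that produces $\bY/2$. Then $\psi(x,y)+\psi(-x,-y)^*$ produces $\bY$ and is supported where $xy\neq0$. Dividing it by $xy$, or by $-jx$, gives a conjugate-symmetric perturbation of the moments in (\ref{Aml}), or in (\ref{Bml}). The terms of (\ref{Bml}) with $y=0$ involve $\delta\sigma_m$, but they form a centro-Hermitian matrix that can be subtracted from $\bY$ beforehand. This proves the claim.

\subsubsection{Choice of the perturbation}
The space $\mathcal{D}$ has $s-1$ diagonal coordinates and $o=N^2-r^2-s$ off-diagonal real coordinates. By the choice of $\mathcal{S}$, its off-diagonal entries are isolated and have $|\nu|\neq|\nu'|$. So the $\delta\sigma_m$ and $\delta\tau_m$ can detect $\min\{o,3M\}$ coordinates. Let $\mathcal{D}'$ be the subspace on which these vanish. Since $o+s\leq d$ and $s\leq\sqrt d\leq2M\leq d-3M$ for $M\geq2$, we have
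\begin{align}\label{count}
\dim\mathcal{D}'=\max\{o-3M,0\}+s-1\leq d-3M-1.
\end{align}

Every matrix on $\mathcal{S}\times\mathcal{S}$ extends to a centro-Hermitian matrix, as $\mathcal{S}\cap-\mathcal{S}=\emptyset$. Consider $\re\delta\Psi_{ml}$ and $\im\delta\Psi_{ml}$ for $m\neq l$, and $\delta\Phi_{ml}$ for $m<l$ with $(m,l)\neq(1,2)$. By the claim, these can be arbitrary real functionals on the Hermitian matrices supported on $\mathcal{S}\times\mathcal{S}$. Their number is $5M(M-1)/2-1=d-3M-1$. By (\ref{count}), and since $\bW_0\notin\mathcal{D}'$, we can make them jointly injective on $\mathcal{D}'$ and zero at $\bW_0$. Then $(\delta\bPhi,\delta\bPsi)$ is injective on $\mathcal{D}$. Moreover, $\delta\Psi_{mm}(\bW_0)=0$ by (\ref{Bmm}), so C1 is preserved.

Only $\delta\bA_{12}$ is still free. In the real basis of Appendix~\ref{app_half}, it is an arbitrary real matrix $\bY$. It contributes $\frac12(\bY+\bY^T)+\frac j2(\bY-\bY^T)$ to $\delta\bD$, which is an arbitrary Hermitian matrix. We choose it so that $\delta\bD$ is the orthogonal projector onto $\mathcal{E}$. This gives C2 and completes the proof.

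\section{Proof of Corollary \ref{cor}}\label{app_cor}
The first statement holds because $\lfloor\sqrt{r^2+3}\rfloor=r$ for $r\geq2$. For the second, start from Case 2) of Proposition~\ref{prop_exist} with $M=r=1$, where the unique optimum $\bW_0$ has rank two and $\bar{R}>0$. Here (P1) maximizes the scalar $\Phi-|\Psi|^2/\Xi$, which does not involve $\bm{F}_p$. Since $\bC_{11}\succ\bm{0}$, this scalar is jointly continuous in $\bW\neq\bm{0}$ and $(\bA_{11},\bB_{11},\bC_{11})$.

Some feasible matrix has rate above $\bar{R}$, because $\bW_0$ spends power on $\mathcal{E}\subseteq\ker\bH$. By concavity of the rate, $\bW_0$ is a limit of such matrices, and each of them stays feasible under small changes of $\bH$. Hence, as perturbed data $(\bH,\bA_{11},\bB_{11},\bC_{11})$ approach the original data, every limit point of the perturbed optima is optimal and so equals $\bW_0$. For all data in some neighborhood, every optimum therefore has rank at least two.

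By C1, the derivative of $\Phi-|\Psi|^2/\Xi$ at $\bW_0$ is $\Phi$. Since $\mathcal{U}\neq\mathcal{E}$, moving power from $\bW_0$ towards $\mathcal{E}$ strictly increases this scalar. Thus the rate constraint strictly increases the optimal PCRB, and it still does so for nearby data. Finally, Gaussian mixtures are weakly dense among probability measures, so one of them has $(\bA_{11},\bB_{11},\bC_{11})$ as close to the original as required.

\section{Proof of Proposition \ref{prop_mu}}\label{app_mu}
Let $\bH$ have the rows $\bh_k^H$. Call a design \emph{reduced} if $\bH\bR_s=\bm{0}$. Any decomposition $\bW=\sum_k\bR_k+\bR_s$ into positive semi-definite matrices with all $\bh_k^H\bR_k\bh_k>0$ can be turned into a reduced design with the same $\bW$ and no smaller signal powers. To do so, maximize $\sum_k\bh_k^H\bR_k\bh_k$ over the decompositions in which no term of this sum decreases. Put $\bw_k=\bR_k\bh_k/(\bh_k^H\bR_k\bh_k)^{\frac12}$ and move $\bR_k-\bw_k\bw_k^H\succeq\bm{0}$ into $\bR_s$, which leaves the sum unchanged. If now $\bh_k^H\bR_s\bh_k>0$, moving $\bR_s$ to user $k$ would increase the sum. So the design is reduced.

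\subsection{Statement 1)}
If the users cancel the sensing signal, apply Proposition~\ref{prop_factor} to $\bR_s$. If the $\bh_k$ are multiples of steering vectors, apply it to $\bw_1\bw_1^H+\bR_s$ and give the resulting beam to user $1$. By (\ref{fac1}), no SINR decreases.

In general, let $b_m$ be the value of $\tr(\bA_{mm}\bW)$ in an optimal design. Minimize $\tr(\bW)$ over $\bW=\sum_k\bR_k+\bR_s$, with all blocks positive semi-definite, subject to
\begin{gather}
\tr(\bA_{mm}\bW)\geq b_m,\quad\forall m,\nonumber\\
(1+\gamma_k^{-1})\bh_k^H\bR_k\bh_k-\bh_k^H\bW\bh_k\geq1,\quad\forall k.
\end{gather}
Among the reduced designs that solve this program, all of which are optimal for (P2), choose one with $s=\rank(\bR_s)$ minimal. Doubling a feasible point and adding a small multiple of $\bI$ to each block verifies Slater's condition. So there are multipliers $\eta_m,\rho_k\geq0$ such that, with $\bQ=\bI-\sum_m\eta_m\bA_{mm}$ and $\bm{Z}=\bQ+\sum_k\rho_k\bh_k\bh_k^H$,
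\begin{align}
\bm{Z}\bR_s=\bm{0},\qquad\bm{Z}\succeq\rho_k(1+\gamma_k^{-1})\bh_k\bh_k^H,\quad\forall k.
\end{align}
Hence $\bQ\bR_s=\bm{0}$, and $\bQ$ is positive semi-definite on $\{\bh_2,\dots,\bh_K\}^\perp$.

Suppose $\dim\ker\bQ>2K$. Then some $\eta_m$ is positive. Also, some nonzero $\bw\in\ker\bQ$ satisfies the $2K$ linear conditions $w_0=w_n=0$ and $\bh_k^H\bw_\pm=0$, $k\geq2$. By (\ref{gain}),
\begin{align}
0\leq\bw_+^H\bQ\bw_++\bw_-^H\bQ\bw_-<2\bw^H\bQ\bw=0,
\end{align}
which is impossible. So $\dim\ker\bQ\leq2K$.

Now work in the real basis, and let $\mathcal{R}$ be the range of $\bR_s$. If $\mathcal{R}$ contained independent real vectors $\bm{x}$ and $\bm{y}$, adding a suitable real multiple of $j(\bm{x}\bm{y}^T-\bm{y}\bm{x}^T)$ to $\bR_s$ would lower its rank. It would keep $\bR_s\succeq\bm{0}$, $\bH\bR_s=\bm{0}$, and $\re\bR_s$, contrary to minimality. Therefore $\dim(\mathcal{R}\cap\mathcal{R}^*)\leq1$. Since $\bQ$ is real, $\mathcal{R}+\mathcal{R}^*\subseteq\ker\bQ$. Thus $2s-1\leq2K$, i.e., $s\leq K$.

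\subsection{Statement 2)}
Apply Proposition~\ref{prop_count} to a reduced optimal design, and write $\bW'=\bV\bV^H$ with $\lfloor\sqrt{K^2+d}\rfloor$ columns. The rows of $\bH\bV$ and those of $[\bH\bw_1,\dots,\bH\bw_K,\bm{0}]$ have the same Gram matrix. After multiplying $\bV$ on the right by a unitary matrix, these two matrices are equal. The columns of $\bV$ are then beams with the original SINRs. By Remark~\ref{rem}, this upper bound also holds for arbitrary joint priors.

For the lower bound, $K$ beams are always needed, so assume $N_{\mathrm{III}}>r=K$. Take the certificate of Proposition~\ref{prop_exist}, and use the $\bh_k$ and $\gamma_k$ of Appendix~\ref{app_cert} as channels and SINR targets. The beams $\bw_k=\bW_0\bh_k/\sqrt{\gamma_k}$ satisfy $\sum_k\bw_k\bw_k^H\preceq\bW_0$ and give a feasible design with total covariance $\bW_0$. For any design that is at least as good, (\ref{chain}) gives $\tr(\tilde{\bW})\leq\sum_k\gamma_k$, while the SINR constraints give
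\begin{align}
\bm{y}_k^H\tilde{\bW}\bm{y}_k=\bh_k^H\bW\bh_k\geq|\bh_k^H\bw_k|^2\geq\gamma_k.
\end{align}
All of these must be equalities. So $\tilde{\bW}$ is supported on the span of the $\bm{y}_k$, and no user receives interference. The latter gives $\bh_k^H\bW\bh_{k'}=0$ for $k\neq k'$. Hence $\tilde{\bW}=\tilde{\bW}_0$, and $\bW=\bW_0$ follows as in Appendix~\ref{app_cert}.

\subsection{Statement 3)}
We repeat Case 4) of Appendix~\ref{app_exist} with $r=K$, $d=M(7M+1)/2$, and $N=\lfloor\sqrt{K^2+d}\rfloor$, assuming $N>K$ as before. The certificate is now understood with the full $3M\times3M$ observation FIM in place of $\bPhi$ and no nuisance parameters. Appendix~\ref{app_cert} and the preceding paragraph apply unchanged, and C3 becomes the injectivity of $(\bPhi,\bPsi,\bXi)$ on $\mathcal{D}$.

Let the coefficients be independent of the angles and uncorrelated, with variance $1/4$ and means equal to the values used before. This only multiplies each $\Phi_{mm}$ by $5/4$. We compensate by setting $\Lambda_{mm}=4/5$, which keeps the angle block of $\bLam$ positive definite. Complete $\bLam$ by a diagonal block $\eta'\bI_{2M}$. This adds $2\eta'\sum_m\bC_{mm}$ to (\ref{D3}). For small $\eta'>0$, we cancel the base value of this term by a preliminary perturbation of $\bA_{12}$ alone.

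We also use the moments of $e^{jxu_m}$ and $e^{j(yu_l-xu_m)}$, with $m<l$ and $x,y\neq0$. Since $[\bC_{mm}]_{\nu\nu'}=N_r\E[e^{j(\nu-\nu')u_m}]$, the $\delta\Xi_{mm}$ detect $M$ more off-diagonal coordinates. The triangular argument makes the $\delta\bC_{ml}$, $m<l$, arbitrary centro-Hermitian matrices, which gives $M(M-1)$ more free functionals. Thus $3M$ is replaced by $4M$ in (\ref{count}), where $s\leq\sqrt d\leq2M\leq d-4M$, and there are $d-4M-1$ free functionals. The perturbation is then chosen as before.

Finally, the construction keeps $\bPsi(\bW_0)=\bm{0}$, so C4 only prescribes a large block-diagonal prior FIM. Lemma~\ref{lem_prior} provides the angle block. It provides the coefficient block when applied to the monomials of degree at most two and the uniform measure on a cube in $\mathbb{R}^{2M}$ with the above means and variances.

\begin{thebibliography}{15}
\bibitem{survey}
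F.~Liu, Y.~Cui, C.~Masouros, J.~Xu, T.~X. Han, Y.~C. Eldar, and S.~Buzzi, ``Integrated sensing and communications: Toward dual-functional wireless networks for 6G and beyond,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~40, no.~6, pp. 1728--1767, 2022.

\bibitem{VanTrees}
H.~L. Van~Trees, \emph{Detection, Estimation, and Modulation Theory: Part I}. New York: Wiley, 1968.

\bibitem{XZ}
C.~Xu and S.~Zhang, ``MIMO integrated sensing and communication exploiting prior information,'' arXiv:2312.13048, version of Dec. 2023.

\bibitem{XZ2}
C.~Xu and S.~Zhang, ``Integrated sensing and communication exploiting prior information: How many sensing beams are needed?'' in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2024, arXiv:2405.13678.

\bibitem{Li}
J.~Li, L.~Xu, P.~Stoica, K.~W. Forsythe, and D.~W. Bliss, ``Range compression and waveform optimization for MIMO radar: A Cram\'er-Rao bound based study,'' \emph{IEEE Trans. Signal Process.}, vol.~56, no.~1, pp. 218--232, 2008.

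\bibitem{YZ}
J.~Yao and S.~Zhang, ``Optimal beamforming for integrated sensing and communication exploiting prior distribution information: How many beams are needed?'' arXiv:2503.03560.

\bibitem{AY}
K.~M. Attiah and W.~Yu, ``How many simultaneous beamformers are needed for integrated sensing and communications?'' \emph{IEEE Trans. Inf. Theory}, accepted May 2026, arXiv:2507.14982.

\bibitem{Zhao}
Z.~Zhao, C.-J. Zhao, Z.~Wang, Q.~Shi, and Y.~Liu, ``Certified dynamic subspace optimization for Bayesian ISAC design,'' arXiv:2611.16624, 2026.

\bibitem{Pataki}
G.~Pataki, ``On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues,'' \emph{Math. Oper. Res.}, vol.~23, no.~2, pp. 339--358, 1998.

\bibitem{HP}
Y.~Huang and D.~P. Palomar, ``Rank-constrained separable semidefinite programming with applications to optimal beamforming,'' \emph{IEEE Trans. Signal Process.}, vol.~58, no.~2, pp. 664--678, 2010.

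\bibitem{Hua}
H.~Hua, J.~Xu, and T.~X. Han, ``Optimal transmit beamforming for integrated sensing and communication,'' \emph{IEEE Trans. Veh. Technol.}, vol.~72, no.~8, 2023.

\bibitem{KS}
S.~Karlin and W.~J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. New York: Interscience, 1966.

\bibitem{Riesz}
F.~Riesz and B.~Sz.-Nagy, \emph{Functional Analysis}. New York: Ungar, 1955.

\bibitem{Smirnov}
V.~I. Smirnov and N.~A. Lebedev, \emph{Functions of a Complex Variable: Constructive Theory}. Cambridge, MA: MIT Press, 1968.

\bibitem{Lee}
A.~Lee, ``Centrohermitian and skew-centrohermitian matrices,'' \emph{Linear Algebra Appl.}, vol.~29, pp. 205--210, 1980.
\end{thebibliography}
\end{document}
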